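\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\numberwithin{equation}{section}

\title{Sharp tail conditions for convergence to the critical\\ two-dimensional stochastic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The critical stochastic heat flow is the scaling limit of two-dimensional directed polymers whose disorder has exponential moments. We determine how heavy the tails may be for this theorem to remain true. We first give a general criterion, obtained by testing conditional increments against exponentials. For a polymer of length $N$, it requires a moment of order $2+\kappa\log\log N/\log N$ with $\kappa>1$, and it fails for $\kappa=1$. Two applications follow. For weights $1+\sigma_N\omega$ with variance in the critical window of parameter $\theta$, a random limit exists if and only if $\E(\omega^2;\omega>x)\log x$ has a finite limit $c$, and it is then the stochastic heat flow of parameter $\theta-c$. For Gibbs weights $e^{\beta_N\omega}$, convergence holds when $\p(\omega>x)\leq\exp(-cx^{2/3})$ for large $x$ with $c>2\pi^{1/3}$, and this constant is optimal.
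\end{abstract}

\section{Introduction}

This paper concerns scaling limits of directed polymers on $\Z^2$. The integer $N$ scales time, and the partition functions obey the recursion
$$Z_{n+1}(y)=\frac14\sum_{z:\,|z-y|=1}\xi(n,z)\,Z_n(z),$$
where the weights $\xi(n,z)$ are independent and non-negative, with a common law depending on $N$. The same recursion gives the mean of a branching random walk conditionally on its environment. The two usual choices are the linear weights $1+\sigma_N\omega$ and the Gibbs weights, proportional to $e^{\beta_N\omega}$, where $\omega$ has a fixed law.

The model has a phase transition when the variance of the weights is close to $\pi/\log N$ \cite{BC,CSZ17}. In a window of relative width $1/\log N$ around this point, Caravenna, Sun and Zygouras \cite{CSZ23} proved that the rescaled partition functions converge to a family of random measures, the \emph{critical stochastic heat flow} (SHF). They assume that $\omega$ has exponential moments. Tsai \cite{Tsai} characterized the SHF by its flow property and its first four moments, and further models have recently been added to its universality class \cite{DHP,Sur}.

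We ask which integrability of the disorder is really needed. In one space dimension, Alberts, Khanin and Quastel \cite{AKQ} conjectured that six moments suffice for the convergence of Gibbs partition functions to the stochastic heat equation, and Dey and Zygouras \cite{DZ} confirmed that six is the critical tail exponent. In two dimensions, Berger and Lacoin \cite{BL} showed that linear weights with tail exponent smaller than $2$ lead to a limit driven by a stable noise. To our knowledge the question has remained open for the SHF. The proofs that we know of control a moment of the partition function of a fixed order larger than two, namely the fourth in \cite{CSZ23,Tsai}. For heavy tails all these moments may explode, even after truncation (see Section \ref{example}). An approximation by bounded variables in $L^2$ does not help either, since a relative change of $1/\log N$ in the variance changes the limit.

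Bansaye, Caballero and M\'el\'eard \cite{BCM} met a similar obstacle for Markov chains built from sums of independent non-negative variables. They test the conditional increments against exponentials, use $z\mapsto e^{-z}$ to compactify the half-line, and measure errors with a truncated weight in place of a high power. In this way they extend Grimvall's criterion \cite{Grim} without superfluous moment assumptions. Their theorems are finite dimensional and we do not apply them, but our starting point is their idea. Conditionally on all weights but one, a partition function has the form $B+v$ with $v=D(\xi-1)$. Since $B$ and $B+v$ are non-negative,
\begin{equation}\label{key}
\Big|e^{-B-v}-e^{-B}\Big(1-v+\frac{v^2}2\Big)\Big|\leq v^2(1\wedge|v|)\leq|v|^{2+\eps}\qquad\text{for all }\eps\in(0,1].
\end{equation}
The bound is uniform in $\eps$, so $\eps$ may tend to $0$ with $N$. We use it to exchange the weights, one at a time, for two-valued weights with the same variance. This is Lindeberg's scheme, whose use for multilinear polynomials is classical \cite{Rotar,MOO} and which also appears in \cite{CSZ23,Tsai}.

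The difficulty is to bound the moment of order $2+\eps$ of $D$, which is itself a heavy-tailed partition function at the critical point. We show that the same exchange bounds this moment in terms of itself, with a coefficient tending to $0$. The argument is in the spirit of the contraction method for Zolotarev metrics \cite{NR}. It works as soon as $N^{\eps}$ exceeds a power of $\log N$ larger than one, and this threshold is exact.

Our first application concerns linear weights with finite variance. We obtain a necessary and sufficient condition: the theorem of \cite{CSZ23} holds if and only if
$$\E(\omega^2;\omega>x)=o(1/\log x).$$
In particular $\E(\omega^2\log(2+|\omega|))<\infty$ is enough, whereas a finite variance is not. At the borderline, the limit is an SHF with a shifted parameter. Our second application is the two-dimensional counterpart of the six moments problem. For Gibbs weights, the critical tail turns out to be $\exp(-2\pi^{1/3}x^{2/3})$.

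\medskip\noindent{\bf Organization of the paper.}
Section \ref{gene} contains the general criterion and its proof. Linear weights are treated in Section \ref{linear} and Gibbs weights in Section \ref{gibbs}. Section \ref{persp} lists what is left open. Moment estimates for two-valued weights are proved in the Appendix. The only result on polymers that we use without proof is Theorem \ref{CSZ}.

\medskip\noindent{\bf Notation.}
We write $L=\log N$ and often omit the index $N$. Limits are taken as $N\to\infty$, inequalities hold for $N$ large enough, and constants $C$ do not depend on $N$. The simple random walk on $\Z^2$ is denoted by $S$, with law $\mathrm P$ and expectation $\mathrm E$. For two independent walks started at $0$ and $t\geq1$, let $q(t)=\mathrm P(S_t=S'_t)$. It is classical that
\begin{equation}\label{llt}
q(t)=\frac1{\pi t}+O(t^{-2}),\qquad q(t)\leq\sup_x\mathrm P(S_t=x)\leq\frac{C_0}t .
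\end{equation}
The position of a variance $\rho$ in the critical window is measured by
$$\Theta_N(\rho)=(\rho R_N-1)L,\qquad\text{where }R_N=\sum_{1\leq t\leq N}q(t).$$
If $\Theta_N(\rho_N)$ is bounded, then $\rho_N\sim\pi/L$. Euler's constant is denoted by $\gamma$.

\section{A criterion for convergence in law}\label{gene}

For each $N$, let $\xi=\xi_N$ be a non-negative random variable and let $\xi(k,z)$, $k\in\mathbb N$, $z\in\Z^2$, be independent copies of it. When several weights are defined on the same space, we take independent copies of the vector that they form. For $m<n$, set
$$Z^\xi_{m,n}(x,y)=\mathrm E\Big(\prod_{k=m+1}^{n-1}\xi(k,S_k)\,\un_{S_n=y}\ \Big|\ S_m=x\Big).$$
As in \cite{CSZ23}, we consider for $0\leq s<t$ the random measures
$$\cZ^\xi_{N;s,t}(dx,dy)=\frac N4\,Z^\xi_{[Ns],[Nt]}\big([\sqrt Nx],[\sqrt Ny]\big)\,dx\,dy,$$
where $[\cdot]$ rounds to an even time or to a nearest even site. We write $\cZ^\xi_N\Rightarrow\cZ$ for the joint convergence in law of any finite number of these measures, in the vague topology.

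An \emph{observable} is a sequence $Y^\xi=\cZ^\xi_{N;s,t}(f)$, where $s<t$ are fixed and $f$ is a fixed non-negative, non-zero, continuous function with compact support. It has the form
\begin{equation}\label{obs}
Y^\xi=\sum_{x,y\in B_N}c_N(x,y)Z^\xi_{m,n}(x,y),\qquad 0\leq c_N\leq\frac CN,\qquad 0\leq m<n\leq TN,
\end{equation}
where $B_N$ is the set of even sites within distance $C\sqrt N$ of the origin.

\subsection{Reference weights and limiting flow}

Given $\sigma\in(0,1)$, the \emph{reference weight} $\eta$ takes the values $1-\sigma$ and $1+\sigma$ with probability $1/2$. It is the normalized Gibbs weight of a random sign, with $\tanh\beta=\sigma$. The next statement is therefore contained in \cite[Theorems 1.1 and 1.2]{CSZ23}.

\begin{thm}[Caravenna, Sun, Zygouras]\label{CSZ}
If $\Theta_N(\sigma_N^2)\to\theta\in\R$, then $\cZ^\eta_N\Rightarrow\cZ^\theta$, the SHF of parameter $\theta$. Its mean is the deterministic flow
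$$\cZ^{-\infty}_{s,t}(dx,dy)=\frac1{2\pi(t-s)}e^{-|y-x|^2/(t-s)}dx\,dy.$$
For $s,t,f$ as above, there is a non-zero positive measure $\mu$ on $(0,t-s)$, independent of $\theta$, such that
$$V(\theta):=\Var\big(\cZ^\theta_{s,t}(f)\big)=\int\mu(dr)\int_0^\infty\frac{e^{(\theta-\gamma)a}\,r^{a-1}}{\Gamma(a)}\,da<\infty .$$
\end{thm}

We set $V(-\infty)=0$. By dominated convergence, $V$ is continuous on $[-\infty,\infty)$. It is also strictly increasing.

\subsection{General statements}

\noindent{\bf Hypothesis (H1)} \emph{The weight $\xi_N$ is non-negative with mean $1$, and its variance $\sigma_N^2$ satisfies $\Theta_N(\sigma_N^2)\to\theta\in\R$.}

\medskip\noindent{\bf Hypothesis (H2)} \emph{There are exponents $\eps_N\in(0,1]$ such that}
$$\liminf_{N\to\infty}\frac{\eps_N\log N}{\log\log N}>1\qquad\text{\emph{and}}\qquad\E|\xi_N-1|^{2+\eps_N}\leq C\sigma_N^2 .$$

\begin{thm}\label{main}
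Under {\bf (H1)} and {\bf (H2)}, $\cZ^\xi_N\Rightarrow\cZ^\theta$. Moreover, let $\eta$ be the reference weight with the same variance as $\xi$. For any finite sum $F$ of observables and any $\delta>0$,
\begin{equation}\label{rate}
\big|\E e^{-F^\xi}-\E e^{-F^\eta}\big|\leq C\,N^{-(1-\delta)\eps_N}\log N .
\end{equation}
\end{thm}

In the applications, {\bf (H2)} holds only after a truncation, whose effect is controlled as follows.

\begin{prop}\label{tools}
Let $Y$ be an observable and let $\xi,\xi'$ be two non-negative weights.

(i) If $\E\xi'=1$ and $N\,\E|\xi-\xi'|\to0$, then $\E|Y^\xi-Y^{\xi'}|\to0$.

(ii) Assume that $\xi,\xi'$ are square integrable with mean $1$ and covariance $\rho_N\geq0$, and that $\Theta_N(\rho_N)\to\theta\in[-\infty,\infty)$. Then $\E Y^\xi=\E Y^{\xi'}\to\cZ^{-\infty}_{s,t}(f)$ and $\Cov(Y^\xi,Y^{\xi'})\to V(\theta)$.
\end{prop}

Both results also hold along subsequences, since the missing indices can be filled with reference weights. The constant $1$ in {\bf (H2)} cannot be improved.

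\begin{prop}\label{sharp}
For any $\theta\in\R$, there are weights satisfying {\bf (H1)} and the moment bound of {\bf (H2)} with $\eps_N=\log\log N/\log N$, for which $\cZ^\xi_N\Rightarrow\cZ^{\theta-1}$.
\end{prop}

\subsection{Proofs}

Fix $T\geq1$. For walks started at the origin and $1\leq j\leq n$, we use the quantities
$$W^{\xi}_{j,n}=\mathrm E\Big(\prod_{k=j}^{n-1}\xi(k,S_k)\Big),\qquad W_n^\xi=W^\xi_{1,n},\qquad J_p(t)=\sum_y\E\big(Z^\eta_{0,t}(0,y)^p\big).$$
The following estimates only involve the reference weights. They are proved in the Appendix.

\begin{lem}\label{ref}
Assume that $\Theta_N(\sigma_N^2)\to\theta\in\R$ and let $a,b,\delta\in(0,1)$. For $1\leq j\leq n\leq TN$,
\begin{gather}
\E\big((W^\eta_n)^2\big)\leq CL,\qquad\sigma^2\sum_{t\leq TN}J_2(t)\leq CL,\qquad\limsup_{N\to\infty}\ \sigma^2\sum_{t\leq N^b}J_2(t)\leq\frac b{1-b},\label{two}\\
\E\big((W^\eta_{j,n})^3\big)\leq C(N/j)^\delta,\qquad\sum_{t\leq TN}t^aJ_3(t)\leq C.\label{three}
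\end{gather}
\end{lem}

\subsubsection{Proof of Theorem \ref{main}}

We assume {\bf (H1)} and {\bf (H2)}, and write $\eps=\eps_N$ and $p=2+\eps$. We begin with the comparison of conditional increments.

\begin{lem}\label{swap}
Let $\Phi$ be a polynomial in $k$ variables, with non-negative coefficients and of degree at most one in each variable. Let $u\in C^2([0,\infty))$ satisfy $|u''(z)-u''(z')|\leq|z-z'|^\eps$. If the $\xi_i$ and $\eta_i$ are independent copies of $\xi$ and $\eta$, then
$$\big|\E u(\Phi(\xi_1,\dots,\xi_k))-\E u(\Phi(\eta_1,\dots,\eta_k))\big|\leq C\sigma^2\sum_{i=1}^k\E(D_i^p),$$
where $D_i=\partial_i\Phi(\xi_1,\dots,\xi_{i-1},1,\eta_{i+1},\dots,\eta_k)$ and $C$ only depends on the constant in {\bf (H2)}.
\end{lem}

\begin{proof}
Write $\Phi(\xi_1,\dots,\xi_{i-1},z,\eta_{i+1},\dots,\eta_k)=B_i+D_i(z-1)$. This is non-negative for $z\geq0$, and the pair $(B_i,D_i)$ has finite moments of order $p$ and is independent of $\xi_i$ and $\eta_i$. Expand $u$ to second order at $B_i$, for $z=\xi_i$ and for $z=\eta_i$. The two Taylor polynomials have the same expectation, and each remainder is at most $D_i^p|z-1|^p$. Since $\E|\xi-1|^p+\E|\eta-1|^p\leq C\sigma^2$, the result follows by summing over $i$.
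\end{proof}

The lemma applies to $u(z)=e^{-z}$, for which the expansion is \eqref{key}, and to $u(z)=z^p/6$. We always list the sites $(k,z)$ by increasing time. A path visits only one site at each time, so the derivative at $(k,z)$ involves the weights $\xi$ before time $k$ and the weights $\eta$ after time $k$.

\begin{lem}\label{contract}
For any $\delta\in(0,1)$,
$$\max_{n\leq TN}\E\big((W_n^\eta)^p\big)\leq CLN^{\delta\eps}\qquad\text{and}\qquad\sigma^2\sum_{t\leq TN}J_p(t)\longrightarrow0 .$$
\end{lem}

\begin{proof}
Since $p=2(1-\eps)+3\eps$, the first bound follows from H\"older's inequality and Lemma \ref{ref}. In the same way, for any set $I$ of times,
$$\Sigma(I):=\sigma^2\sum_{t\in I}J_p(t)\leq\Big(\sigma^2\sum_{t\in I}J_2(t)\Big)^{1-\eps}\Big(\sigma^2\sum_{t\in I}J_3(t)\Big)^{\eps}.$$
By {\bf (H2)}, $N^\eps\to\infty$ and we can fix $a<1$ such that $LN^{-a^2\eps}\to0$. Let $0<b<a$. By Lemma \ref{ref},
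$$\Sigma\big((N^a,TN]\big)\leq CLN^{-a^2\eps}\to0,\qquad\Sigma\big((N^b,N^a]\big)\leq CN^{-ab\eps}\to0 .$$
For $I=[1,N^b]$, we bound the geometric mean by the larger of its two terms. The second term is $O(\sigma^2)$, so $\limsup\Sigma(I)\leq b/(1-b)$. It remains to let $b$ tend to $0$.
\end{proof}

We can now transfer the moment bound to the heavy-tailed weights.

\begin{lem}\label{boot}
For any $\delta\in(0,1)$, $\ \max_{n\leq TN}\E\big((W_n^\xi)^p\big)\leq CLN^{\delta\eps}$.
\end{lem}

\begin{proof}
Let $w$ be this maximum, which is finite for each $N$. By time reversal and translation invariance, $\sum_xZ^\xi_{0,n}(x,y)$ has the law of $W^\xi_n$ for every $y$. We apply Lemma \ref{swap} to $\Phi=\sum_xZ_{0,n}(x,0)$ and $u(z)=z^p/6$. The derivative at the site $(k,z)$ is
$$\Big(\sum_xZ^\xi_{0,k}(x,z)\Big)\,Z^\eta_{k,n}(z,0),$$
and its two factors are independent. Summing over $z$ and $k$ gives
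$$\E\big((W^\xi_n)^p\big)\leq\E\big((W^\eta_n)^p\big)+C\,w\,\sigma^2\sum_{k=1}^{n-1}J_p(n-k).$$
By Lemma \ref{contract}, we get $w\leq CLN^{\delta\eps}+w/2$ for $N$ large.
\end{proof}

To prove \eqref{rate}, we apply Lemma \ref{swap} to $\Phi=F$ and $u(z)=e^{-z}$. As $F$ is a sum of a fixed number of observables and $p\leq3$, it suffices to estimate the derivatives of one observable. By \eqref{obs}, its derivative at $(k,z)$ vanishes unless $m<k<n$, and is then at most
$$\frac CN\Big(\sum_xZ^\xi_{m,k}(x,z)\Big)\Big(\sum_{y\in B_N}Z^\eta_{k,n}(z,y)\Big).$$
The two sums are independent, and the first one is controlled by Lemma \ref{boot}. For the second one, translation invariance yields
\begin{align*}
\sum_z\E\Big(\Big(\sum_{y\in B_N}Z^\eta_{k,n}(z,y)\Big)^p\Big)&\leq\sum_{y\in B_N}\sum_z\E\Big(Z^\eta_{k,n}(z,y)\Big(\sum_{y'}Z^\eta_{k,n}(z,y')\Big)^{p-1}\Big)\\
&=|B_N|\,\E\big((W^\eta_{n-k})^p\big).
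\end{align*}
There are at most $TN$ values of $k$, $|B_N|\leq CN$ and $\sigma^2\leq C/L$. Hence
$$\big|\E e^{-F^\xi}-\E e^{-F^\eta}\big|\leq C\sigma^2N^{2-p}\big(LN^{\delta\eps}\big)^2\leq CLN^{-(1-2\delta)\eps}.$$
Since $\delta$ is arbitrary, this is \eqref{rate}. For $\delta$ small, the bound tends to $0$ by {\bf (H2)}. By Theorem \ref{CSZ}, the joint Laplace functionals of $\cZ^\xi_N$ converge to those of $\cZ^\theta$. This is equivalent to $\cZ^\xi_N\Rightarrow\cZ^\theta$, see \cite[Chapter 4]{Kal}. \qed

\subsubsection{Proofs of Propositions \ref{tools} and \ref{sharp}}

\begin{proof}[Proof of Proposition \ref{tools}]
For any integrable weight $\zeta$, we have $\E Y^\zeta=(\E\zeta)^{n-m-1}Y^1$, where $Y^1$ is the observable with all weights equal to $1$. By the local limit theorem, $Y^1\to\cZ^{-\infty}_{s,t}(f)$.

(i) The weights $\xi$, $\xi'$ and $\zeta=\max(\xi,\xi')$ all have mean $1+o(1/N)$. The differences $Y^\zeta-Y^\xi$ and $Y^\zeta-Y^{\xi'}$ are thus non-negative, with expectations tending to $0$.

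(ii) Two paths sharing $k$ sites contribute the factor $(1+\rho_N)^k-1$ to the covariance. The covariance is therefore a non-decreasing function of $\rho_N$ alone, and it equals $\Var(Y^\eta)$ for $\sigma^2=\rho_N$. Suppose first that $\theta$ is finite. By the local limit theorem, $\mathrm P(S_{2N}=x)\geq1/(CN)$ on $B_N$. Hence $Y^\eta$ is stochastically dominated by $CW^\eta_{2N+1,2N+n-m}$, whose third moment is bounded by \eqref{three}. Theorem \ref{CSZ} and uniform integrability give $\Var(Y^\eta)\to V(\theta)$. The case $\theta=-\infty$ follows by monotonicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\eta$ be a reference weight with variance $\rho$ such that $\Theta_N(\rho)\to\theta-1$. Let $I$ be an independent Bernoulli variable with mean $\rho/(N^2L)$ and set $\xi=\eta+N(I-\E I)$. This weight is non-negative for $N$ large and has variance $\rho(1+(1+o(1))/L)$, so {\bf (H1)} holds. Since $N^{\eps_N}=L$, we have $\E|\xi-1|^{2+\eps_N}\leq C\rho$. Finally $N\E|\xi-\eta|\leq2\rho/L\to0$, and we conclude by Proposition \ref{tools}(i) and Theorem \ref{CSZ}.
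\end{proof}

\section{Linear weights with finite variance}\label{linear}

\subsection{The discrete model}

\begin{assA}
The variable $\omega$ is bounded from below, centered and has variance $1$. The weights are $\xi_N=1+\sigma_N\omega$, where $\sigma_N>0$ and $\Theta_N(\sigma_N^2)\to\theta\in\R$.
\end{assA}

The lower bound makes the weights non-negative for $N$ large. The first two moments of $\cZ^\xi_N$ converge to those of $\cZ^\theta$, whatever the law of $\omega$. The limit in law is governed by the tail of the variance,
$$\ell(x)=\E(\omega^2;\,\omega>x).$$

\subsection{Convergence and identification}

\begin{thm}\label{thmlin}
Let Assumption {\bf A} hold.

(i) The sequence $\cZ_N^\xi$ converges to a limit which is not deterministic if and only if $\ell(x)\log x$ has a finite limit $c$ as $x\to\infty$. In that case $\cZ^\xi_N\Rightarrow\cZ^{\theta-c}$.

(ii) If $\ell(x)\log x\to\infty$, then $\cZ^\xi_N\Rightarrow\cZ^{-\infty}$.

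\noindent In particular, $\cZ^\xi_N\Rightarrow\cZ^\theta$ if and only if $\ell(x)=o(1/\log x)$.
\end{thm}

Let $c_-\leq c_+$ be the lower and upper limits of $\ell(x)\log x$. As $\ell$ is monotone, for $b>0$ the sequence $\ell(N^b)L$ has lower limit $c_-/b$ and upper limit $c_+/b$. We introduce the centered truncations
$$\omega_b=\omega\un_{\omega\leq N^b}+m_b,\qquad m_b=\E(\omega;\omega>N^b)\in[0,N^{-b}],$$
together with $\omega_\infty=\omega$ and $m_\infty=0$. Given an observable, we write $Y_b$ for its value with the weights $1+\sigma\omega_b$, so that $Y_\infty=Y^\xi$. For $b<\infty$ and $b\leq b'\leq\infty$, we have $\E(\omega_b\omega_{b'})=1-\ell(N^b)-m_bm_{b'}$. Therefore
\begin{equation}\label{shift}
\Theta_N\big(\sigma^2\,\E(\omega_b\omega_{b'})\big)=\theta-\ell(N^b)L+o(1).
\end{equation}
Since $\E|\omega-\omega_b|\leq2N^{-b}$, Proposition \ref{tools}(i) gives
\begin{equation}\label{above}
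\E|Y_\infty-Y_b|\to0\qquad\text{if }b>1.
\end{equation}
When $b<1$, the truncated weights are covered by the general criterion.

\begin{lem}\label{below}
If $c_+<\infty$, $b<1$ and $a_N\to1$, then the weights $1+a_N\sigma\omega_b$ satisfy {\bf (H2)}.
\end{lem}

\begin{proof}
Take $\eps=\kappa\log L/L$ with $1<\kappa<1/b$. The variance of these weights is equivalent to $\sigma^2$, so it suffices to bound $\E|\omega_b|^{2+\eps}$. As $\omega$ is bounded from below, only the values in $(e,N^b]$ matter. Using $\ell(e^v)\leq C/v$ for $v\geq1$, we get
$$\E\big(\omega^{2+\eps};\,e<\omega\leq N^b\big)\leq e^\eps+\int_1^{bL}\eps e^{\eps v}\ell(e^v)\,dv\leq e+C\eps N^{b\eps}\log L .$$
The last term is $O(L^{b\kappa-1}\log^2L)$ and tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlin}]
For (ii), \eqref{shift} and Proposition \ref{tools}(ii) show that $Y_2$ converges in $L^2$ to $\cZ_{s,t}^{-\infty}(f)$. We conclude by \eqref{above}.

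\medskip\noindent\emph{Sufficiency in (i).} Assume that $c_-=c_+=c<\infty$ and fix $b<1<b'$. Set
$$\xi'=1+a_N\sigma\omega_b,\qquad a_N=1+\frac{c/b-c}{2L}.$$
By \eqref{shift}, $\xi'$ satisfies {\bf (H1)} with parameter $\theta-c$. Lemma \ref{below} and Theorem \ref{main} give $\cZ^{\xi'}_N\Rightarrow\cZ^{\theta-c}$. By \eqref{shift} and Proposition \ref{tools}(ii), for any observable,
$$\E\big((Y^{\xi'}-Y_{b'})^2\big)\longrightarrow V(\theta-c)+V\Big(\theta-\frac c{b'}\Big)-2V\Big(\theta-\frac c2-\frac c{2b}\Big).$$
The right-hand side tends to $0$ as $b,b'\to1$. With \eqref{above}, this shows that $\limsup_N\E|Y^\xi-Y^{\xi'}|$ tends to $0$ as $b\uparrow1$. The limit of $\cZ^{\xi'}_N$ does not depend on $b$, and $e^{-z}$ is Lipschitz on $[0,\infty)$. The joint Laplace functionals of $\cZ^\xi_N$ therefore converge to those of $\cZ^{\theta-c}$.

\medskip\noindent\emph{Necessity in (i).} Assume that $\cZ^\xi_N$ converges to a limit which is not deterministic. Then some observable $Y_\infty$ converges in law to a non-constant variable $\mathcal Y$. We bound its variance from both sides.

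Let $b>1$. By \eqref{above}, $Y_b$ also converges in law to $\mathcal Y$. Along a subsequence on which $\ell(N^b)L\to c_+/b$, its variance tends to $V(\theta-c_+/b)$. Fatou's lemma gives $0<\Var(\mathcal Y)\leq V(\theta-c_+/b)$. Hence $c_+<\infty$ and, letting $b\downarrow1$,
\begin{equation}\label{upper}
\Var(\mathcal Y)\leq V(\theta-c_+).
\end{equation}

Now let $b<1$, set $\theta'=\theta-c_-/b$, and take a subsequence on which $\ell(N^b)L\to c_-/b$. By Lemma \ref{below} and Theorem \ref{main}, $Y_b$ converges in law to $\cZ^{\theta'}_{s,t}(f)$ along it. Its second moment converges to that of the limit by Proposition \ref{tools}(ii), so $Y_b^2$ is uniformly integrable. As $Y_\infty$ is bounded in $L^2$, the Cauchy--Schwarz inequality shows that $Y_\infty Y_b$ is uniformly integrable too. Extract a further subsequence on which $(Y_\infty,Y_b)$ converges in law to $(\mathcal Y,\mathcal Y')$. Using \eqref{shift} with $b'=\infty$, we obtain
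$$\Cov(\mathcal Y,\mathcal Y')=V(\theta')=\Var(\mathcal Y').$$
By Cauchy--Schwarz again, $\Var(\mathcal Y)\geq V(\theta')$. Letting $b\uparrow1$ and comparing with \eqref{upper}, we get $V(\theta-c_-)\leq V(\theta-c_+)$. Since $V$ is strictly increasing, $c_-=c_+$.
\end{proof}

\subsection{Example}\label{example}

Suppose that $\p(\omega>x)\sim Ax^{-2}(\log x)^{-r}$, with $A>0$ and $r>1$. Then $\ell(x)\sim\frac{2A}{r-1}(\log x)^{1-r}$, and Theorem \ref{thmlin} gives
$$\cZ_N^\xi\Rightarrow\begin{cases}\cZ^\theta&\text{if }r>2,\\ \cZ^{\theta-2A}&\text{if }r=2,\\ \cZ^{-\infty}&\text{if }1<r<2.\end{cases}$$
Here every moment of fixed order $p>2$ is infinite. Truncating at $N^b$ leaves $\E\xi^p\geq N^{b(p-2)-o(1)}$. Since the $p$-th power of a sum over paths exceeds the sum of the $p$-th powers, $\E((W^\xi_n)^p)\geq(4^{1-p}\,\E\xi^p)^{n-1}$ still explodes. This is why the exponent in {\bf (H2)} has to depend on $N$.

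\section{Gibbs weights without exponential moments}\label{gibbs}

\subsection{The discrete model}

Let $\omega$ be centered with variance $1$, not necessarily bounded from below, and let $\beta=\beta_N>0$. As $e^{\beta\omega}$ need not be integrable, we follow \cite{DZ} and normalize by a truncated mean. Set
\begin{equation}\label{defgibbs}
H=\beta\omega,\qquad X_A=e^H\un_{H\leq A},\qquad\xi_N=\frac{e^{H}}{\E X_L},\qquad\sigma_N^2=\frac{\Var(X_L)}{(\E X_L)^2}.
\end{equation}
The weights $\xi_N$ themselves are not truncated. We fix $\theta\in\R$.

\begin{assB}
$\beta_N\to0$ and $\Theta_N(\sigma_N^2)\to\theta$.
\end{assB}

When $\omega$ has exponential moments, the truncation changes the mean and the variance by less than any power of $1/N$. We then recover the model and the window of \cite{CSZ23}.

\begin{thm}\label{thmgibbs}
(i) Suppose that $\p(\omega>x)\leq\exp(-cx^{2/3})$ for large $x$, with $c>2\pi^{1/3}$. Then there exist sequences satisfying Assumption {\bf B}. For any of them, $\beta_N^2\log N\to\pi$ and $\cZ^\xi_N\Rightarrow\cZ^\theta$.

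(ii) Suppose that $\p(\omega>x)=\exp(-cx^{2/3})$ for large $x$, with $0<c<2\pi^{1/3}$. Then there exist sequences satisfying Assumption {\bf B}. For any of them, $\beta_N^2\log N\to c^3/8$ and $\cZ^\xi_N\Rightarrow\cZ^{-\infty}$.
\end{thm}

In particular, any right tail $\exp(-x^\alpha)$ with $\alpha>2/3$ leads to the SHF, and the left tail only needs a finite variance.

\subsection{Truncated moments}

In this subsection, $\beta$ is any positive sequence tending to $0$, and $\p(\omega>x)\leq\exp(-cx^{2/3})$ for large $x$ and some $c>0$. We put
$$\kappa=\frac c{(\beta^2L)^{1/3}},\qquad\varphi_r(y)=ry-\kappa L^{1/3}y^{2/3},\qquad M_r(A,B)=\E(e^{rH};\,A<H\leq B).$$
Then $\p(H>y)\leq\exp(-\kappa L^{1/3}y^{2/3})$ for $y\geq1$. Integration by parts and the convexity of $\varphi_r$ give, for $r>0$ and $1\leq A<B$,
\begin{equation}\label{M}
M_r(A,B)\leq e^{\varphi_r(A)}+r\int_A^Be^{\varphi_r(y)}dy\leq(1+rB)\max\big(e^{\varphi_r(A)},e^{\varphi_r(B)}\big).
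\end{equation}
By dominated convergence, $\beta^{-1}(e^H-1)\un_{H\leq1}\to\omega$ in $L^2$ and $\p(H>1)=o(\beta^2)$. Hence, for $A\geq1$ and $p\in[2,3]$,
\begin{equation}\label{light}
\Var(X_A)^{1/2}=(1+o(1))\beta+O\big(M_2(1,A)^{1/2}\big),\qquad\E|X_A-1|^p\leq C\big(\beta^2+M_p(1,A)\big).
\end{equation}

\begin{lem}\label{lemg}
(a) If $\sigma\to0$, then $\E X_L\to1$ and $\liminf\sigma^2/\beta^2\geq1$.

(b) If $\liminf\kappa>2$, then $\E X_L\to1$, $\sigma^2=(1+o(1))\beta^2+o(1/L)$, and $\E|X_L-1|^p\leq C(\beta^2+1/L)$ for some fixed $p\in(2,3]$.

(c) Assume that $\liminf\kappa\geq2$ and $\E X_L\to1$. Let $A=A_N\in[1,L]$ satisfy $M_1(A,2L)=o(1/N)$, and set $\xi'=X_A/\E X_A$. Then $Y^\xi-Y^{\xi'}\to0$ in probability for every observable.
\end{lem}

\begin{proof}
(a) Both $X_L$ and $X_L/\E X_L$ tend to $1$ in probability, so $\E X_L\to1$. With an independent copy $X'_L$, we have $\Var(X_L)=\frac12\E((X_L-X_L')^2)$. Since $(X_L-1)/\beta\to\omega$ almost surely, Fatou's lemma gives the second claim.

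(b) Choose $p\in(2,3]$ smaller than $\liminf\kappa$. We have $\varphi_p(1)\leq3-2L^{1/3}$ and $\varphi_p(L)=-(\kappa-p)L$. By \eqref{M}, $M_2(1,L)\leq M_p(1,L)=o(1/L)$, and \eqref{light} gives the result.

(c) An observable involves $O(N^3)$ sites. Since $2^{5/3}>3$, we have $\p(H>2L)\leq N^{-2^{2/3}\kappa}=o(N^{-3})$. With probability tending to one, $Y^\xi$ is thus unchanged when $\xi$ is replaced by $\xi\un_{H\leq2L}$. Moreover $\E|\xi\un_{H\leq2L}-\xi'|\leq CM_1(A,2L)$, and Proposition \ref{tools}(i) applies.
\end{proof}

\subsection{Convergence above the threshold}

\begin{proof}[Proof of Theorem \ref{thmgibbs}(i)]
We first construct $\beta_N$. Choose $\delta\in(0,1)$ with $c(\pi+\delta)^{-1/3}>2$ and restrict $\beta^2L$ to $[\pi-\delta,\pi+\delta]$, where Lemma \ref{lemg}(b) applies. Define $\tilde\sigma^2$ as $\sigma^2$, with $e^{H\wedge L}$ in place of $X_L$. It is continuous in $\beta$. The first two moments of these variables differ by at most $N^2\p(H>L)\leq N^{2-\kappa}$, so $\Theta_N(\tilde\sigma^2)-\Theta_N(\sigma^2)\to0$. At the two ends of the interval, $\Theta_N(\tilde\sigma^2)$ tends to $-\infty$ and to $+\infty$. We can therefore choose $\beta_N$ with $\Theta_N(\tilde\sigma^2)=\theta$, and Assumption {\bf B} holds.

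Now consider any sequence satisfying Assumption {\bf B}. Lemma \ref{lemg}(a) gives $\limsup\beta^2L\leq\pi$, so $\liminf\kappa\geq c\pi^{-1/3}>2$. By Lemma \ref{lemg}(b), $\beta^2L\to\pi$, and $\xi'=X_L/\E X_L$ satisfies {\bf (H1)} and {\bf (H2)} with the constant exponent $\eps=p-2$. Theorem \ref{main} yields $\cZ^{\xi'}_N\Rightarrow\cZ^\theta$. Finally, by \eqref{M},
$$M_1(L,2L)\leq CL\max\big(N^{1-\kappa},N^{2-2^{2/3}\kappa}\big)=o(1/N),$$
and we conclude by Lemma \ref{lemg}(c) with $A=L$.
\end{proof}

\subsection{Degeneracy below the threshold}

\begin{proof}[Proof of Theorem \ref{thmgibbs}(ii)]
The tail bound on $H$ is now an equality, so $\p(L-1<H\leq L)\geq(e^{2\kappa/3}-1)N^{-\kappa}$. On this event $X_L\geq N/e$, whereas $X_L\leq e$ with probability tending to one. Consequently
\begin{equation}\label{lower}
\Var(X_L)\geq C^{-1}N^{2-\kappa}\qquad\text{whenever }\beta^2L\leq2\pi .
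\end{equation}
For fixed large $N$, $\sigma^2$ is continuous in $\beta\in(0,\sqrt{\pi/L}]$ and tends to $0$ as $\beta\to0$. At the right end of this interval, $\kappa=c\pi^{-1/3}<2$. There $\sigma^2$ stays bounded away from $0$ as $N\to\infty$, by \eqref{lower} and Lemma \ref{lemg}(a). Assumption {\bf B} can thus be satisfied.

Take any sequence satisfying it. By Lemma \ref{lemg}(a) and \eqref{lower},
\begin{equation}\label{kappa}
N^{2-\kappa}\leq C/L,
\end{equation}
so $\liminf\kappa\geq2$. Suppose that $\kappa$ stays above a constant larger than $2$ along a subsequence. Lemma \ref{lemg}(b) then gives $\beta^2L\to\pi$ along it, so $\kappa\to c\pi^{-1/3}<2$, a contradiction. Hence $\kappa\to2$, that is $\beta^2L\to c^3/8<\pi$.

We show that the rest of the variance is carried by weights which do not affect the limit. Let $A=L-2\log L$. Then $\kappa L^{1/3}A^{2/3}=\kappa L-(8/3+o(1))\log L$, and \eqref{kappa} gives
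$$e^{\varphi_2(A)}\leq L^{-7/3+o(1)},\qquad e^{\varphi_1(A)}\leq N^{-1}L^{-1/3+o(1)}.$$
By the first bound and \eqref{M}, $M_2(1,A)=o(1/L)$. By \eqref{light}, the variance of $\xi'=X_A/\E X_A$ is equivalent to $c^3/(8L)$. Therefore $\Theta_N(\Var(\xi'))\to-\infty$, and $\cZ^{\xi'}_N\Rightarrow\cZ^{-\infty}$ by Proposition \ref{tools}(ii).

Moreover $\varphi_1(A)\sim-L$ and $\varphi_1(2L)\sim(2-2^{5/3})L$. The chord of $\varphi_1$ over $[A,2L]$ thus has a slope tending to $3-2^{5/3}<0$. Bounding $\varphi_1$ by this chord in the first inequality of \eqref{M}, we get $M_1(A,2L)\leq Ce^{\varphi_1(A)}=o(1/N)$. Lemma \ref{lemg}(c) ends the proof.
\end{proof}

\section{Perspectives}\label{persp}

Our necessary conditions concern the critical window defined by the variance, or by the truncated variance in \eqref{defgibbs}. They do not exclude a random limit for another choice of the disorder strength. For the tails of Section \ref{example} with $1<r<2$, we expect the SHF to reappear at a critical point displaced by much more than the width of the window. In the setting of Theorem \ref{thmgibbs}(ii), the weights of order $N$ have local tail exponent $4/3$, which suggests a limit of the type found in \cite{BL} after another tuning. We have not proved either statement. The case $c=2\pi^{1/3}$ and linear weights with tail exponent $2$ and infinite variance are also left open.

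\section{Appendix: proof of Lemma \ref{ref}}

The decomposition of the third moment into stretches comes from \cite{CSZ19}, and chains of kernels $1/(g+g')$ are used for related bounds in \cite{CZ,LZ}. We give the whole argument, since we need the weighted point-to-point estimate in \eqref{three}.

\subsection{Second moments}

Set $U(0)=1$ and $U(t)=\sum_{k\geq1}\sigma^{2k}q^{*k}(t)$ for $t\geq1$, where convolutions are taken on the positive integers. Expanding $\prod_k(1+\sigma^2\un_{S_k=S'_k})$ gives
$$\E\big((W^\eta_n)^2\big)=\sum_{t=0}^{n-1}U(t),\qquad\sigma^2J_2(t)=U(t)\quad(t\geq1).$$
By \eqref{llt}, $\sum_{t\geq1}q(t)e^{-\lambda t/N}=R_N-(\log\lambda+\gamma)/\pi+o(1)$. For fixed $\lambda>e^{\theta-\gamma}$, we deduce that
\begin{equation}\label{lap}
k_N(\lambda):=\sigma^2\sum_{t\geq0}U(t)e^{-\lambda t/N}=\frac{\sigma^2}{1-\sigma^2\sum_{t\geq1}q(t)e^{-\lambda t/N}}\longrightarrow\frac\pi{\log\lambda+\gamma-\theta}.
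\end{equation}
Hence $\sum_{t\leq TN}U(t)\leq e^{\lambda T}k_N(\lambda)/\sigma^2\leq CL$. Moreover $\sum_{1\leq t\leq N^b}U(t)\leq\sum_{k\geq1}(\sigma^2R_{N^b})^k$ and $\sigma^2R_{N^b}\to b$. This proves \eqref{two}.

\subsection{Third moments}

Consider three independent walks started at $0$. Since $\E\eta^2=1+\sigma^2$ and $\E\eta^3=1+3\sigma^2$,
$$\E\big((W^\eta_{j,n})^3\big)=\mathrm E^{\otimes3}\prod_{k=j}^{n-1}\Big(1+\sigma^2\sum_{I}\un_{\{\text{the two walks of }I\text{ meet at time }k\}}\Big),$$
where $I$ runs over the three pairs. A term in the expansion of this product is an increasing sequence of times, each labelled by a pair. Group the times into maximal stretches with the same label. Denote the successive labels by $I_1,\dots,I_m$, and the first and last times of the $i$-th stretch by $a_i\leq b_i$. With $b_0=0$, set
$$g_i=a_i-b_{i-1}\geq1,\qquad u_i=b_i-a_i\geq0,\qquad d_i=g_i+u_i+g_{i+1}.$$

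We bound the probability of the meetings by removing them in decreasing order of time. By the Markov property, a meeting which is not the first of its stretch contributes a factor $q$. After summation over the intermediate times, the $i$-th stretch thus has weight $\sigma^2U(u_i)$. The meeting at time $a_1$ contributes at most $C_0/g_1$. For $i\geq2$, one walk of $I_i$ does not belong to $I_{i-1}$, and the earlier meetings involve this walk only up to time $b_{i-2}$. Condition on its path up to that time and on the two other walks. By \eqref{llt}, the meeting at time $a_i$ has conditional probability at most $C_0/(a_i-b_{i-2})=C_0/d_{i-1}$. We obtain
\begin{equation}\label{diagram}
\E\big((W^\eta_{j,n})^3\big)\leq1+\sum_{m\geq1}(3C_0)^m\sum_{g,u}\frac1{g_1}\prod_{i=1}^{m-1}\frac1{d_i}\prod_{i=1}^m\sigma^2U(u_i),
\end{equation}
where $g_1\geq j$ and $\sum_i(g_i+u_i)\leq TN$.

Two elementary bounds allow us to sum this series. For $\delta\in(0,1)$ and $K=\pi/\sin(\pi\delta)$,
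\begin{equation}\label{schur}
\sum_{u_1+\dots+u_m\leq TN}\ \prod_{i=1}^m\sigma^2U(u_i)\leq e^{\lambda T}k_N(\lambda)^m,\qquad\sum_{g'\geq1}\frac{(g')^{-\delta}}{g+g'}\leq\int_0^\infty\frac{x^{-\delta}dx}{g+x}=Kg^{-\delta}.
\end{equation}
Given $\delta$, we use \eqref{lap} to fix $\lambda$ such that $3C_0Kk_N(\lambda)\leq1/2$ for $N$ large. In \eqref{diagram}, we use $d_i\geq g_i+g_{i+1}$ and insert the factor $(TN/g_m)^\delta\geq1$. Summing over $u$, then over $g_m,\dots,g_2$ in this order, we get
$$\E\big((W^\eta_{j,n})^3\big)\leq1+e^{\lambda T}(TN)^\delta\sum_{m\geq1}2^{-m}\sum_{g_1\geq j}g_1^{-1-\delta}\leq C(N/j)^\delta .$$

The quantity $J_3(t)$ has the same expansion, with $j=1$, $n=t$ and the additional constraint that the three walks meet at time $t$. The term $m=0$ is at most $C_0^2/t^2$, which is summable against $t^a$. For $m\geq1$, set $g_{m+1}=t-b_m\geq1$. The walk outside $I_m$ is free after time $b_{m-1}$, which gives a factor $C_0/d_m$. The last meeting of the pair $I_m$ then gives a factor $C_0/g_{m+1}$. Therefore
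$$\sum_{t\leq TN}t^aJ_3(t)\leq C+C_0^2\sum_{m\geq1}(3C_0)^m\sum_{g,u}\frac{t^a}{g_1\,g_{m+1}}\prod_{i=1}^m\frac{\sigma^2U(u_i)}{d_i},$$
where now $t=g_{m+1}+\sum_{i\leq m}(g_i+u_i)\leq TN$. Since $t\leq d_1+\dots+d_m$, we have $t^a\leq\sum_ld_l^a$. In the term of index $l$, we use
$$d_l^{a-1}\leq(g_l\,g_{l+1})^{-\delta},\qquad\delta=(1-a)/2,$$
and $d_i\geq g_i+g_{i+1}$ for $i\neq l$. The sum over $g$ then splits into two chains. We apply \eqref{schur} from $g_l$ down to $g_2$, and from $g_{l+1}$ up to $g_m$. This leaves $K^{m-1}$ times the square of the convergent series $\sum_gg^{-1-\delta}$. With $\lambda$ chosen for this value of $\delta$,
$$\sum_{t\leq TN}t^aJ_3(t)\leq C+C\sum_{m\geq1}m\,2^{-m},$$
which completes the proof of \eqref{three}. \qed

\end{document}
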